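# Gross Substitutes and the Boundary of Uniqueness in Coalitional Bargaining

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which technologies give random-proposer coalitional bargaining a unique stationary prediction. A technology specifies output as a function of the posts that are filled, and a coalition creates surplus by assigning its members to posts. Stationary expected payoffs are unique in all games built from a technology if and only if the technology is $M^\natural$-concave, that is, satisfies gross substitutes. The same condition separates easy games from hard ones. Under it, payoffs solve a convex program and one scalar equation, and can be computed in polynomial time. For every technology that violates it, there can be exponentially many equilibrium payoff vectors, approximating one is PPAD-hard, and deciding uniqueness is coNP-hard. These negative results hold with monotone and superadditive surplus, equal recognition probabilities, and a common discount factor.

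## 1 Introduction

Random-proposer bargaining was introduced by Baron and Ferejohn (1989) and extended to coalitional games by Okada (1996) and Compte and Jehiel (2010). It is a standard way to predict who gets what when a coalition must form. The prediction is useful to the extent that stationary payoffs are unique and can be calculated.

With a fixed surplus, uniqueness holds for quota rules (Eraslan 2002) and for arbitrary voting rules (Eraslan and McLennan 2013). When surplus depends on the coalition, uniqueness can fail. Evdokimov (2026) proves that it holds, absent delay, if the characteristic function is $M^\natural$-concave. He asks which weaker restrictions on surplus and feasibility would suffice.

This paper shows that $M^\natural$-concavity is the exact boundary, in the following sense. Start from any technology, meaning a function that gives output for each set of filled posts. Build bargaining games from it by combining departments, capping head counts, assigning players to posts, and imposing a quota. These are the kinds of operation used in Evdokimov's applications to joint ventures and cabinets. We classify all technologies by the behavior of the resulting games.

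There are three contributions. First, Theorem 1 shows that every failure of $M^\natural$-concavity produces multiplicity. One copy of the technology suffices, and some players' payoffs differ by more than a third between equilibria. It follows that the $M^\natural$-concave games form the largest class of monotone games that is closed under these operations and has unique payoffs.

Second, Theorem 2 solves the $M^\natural$-concave case. For each value of the largest proposer surplus, a strictly convex program determines a price for every player. A monotone scalar equation selects that value, and an explicit formula converts prices to payoffs. This gives a polynomial-time algorithm, and also a proof of Evdokimov's theorem that does not use the fixed point index.

Third, Theorem 3 shows that there is no intermediate case. Every technology that is not $M^\natural$-concave can simulate an arbitrary network of threshold gates. Computing equilibrium payoffs is then PPAD-hard, and recognizing uniqueness is coNP-hard. So unless NP = coNP, no condition with efficiently checkable certificates can characterize uniqueness game by game.

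Earlier multiplicity results are examples. Yan (2009) has one with 150 players, and Evdokimov (2026) has one with three players and heterogeneous recognition and patience. The feedback from inclusion probabilities to recruitment costs that we use is the one Evdokimov describes. The new point is that every non-$M^\natural$-concave technology triggers it. Our maximal-domain statement is modeled on those of Gul and Stacchetti (1999) for Walrasian equilibrium and Hatfield and Milgrom (2005) for stable matching.

On computation, Kalandrakis (2015) reduces the fixed-surplus quota model to two piecewise linear equations. Our program has the logarithmic form of Eisenberg and Gale (1959). We know of no earlier hardness result for this bargaining model. The closest analogues are Chen, Paparas, and Yannakakis (2017), who derive PPAD-hardness from any non-monotone market, and Gilboa and Zemel (1989), on uniqueness of Nash equilibrium. We reduce from the threshold games of Papadimitriou and Peng (2021). Our chaining of gadgets is in the spirit of Feder (2001).

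Section 2 sets up the model. Sections 3, 4, and 5 treat multiplicity, the $M^\natural$-concave case, and hardness. Section 6 gives applications, and Section 7 concludes. The longer proofs are in the appendix.

## 2 The model

There is a set $N$ of $n\ge2$ players. A game specifies a family $\mathcal W$ of non-empty feasible coalitions that covers $N$, and a surplus $\chi:\mathcal W\to\mathbb R_{++}$. It also specifies recognition probabilities $p_i>0$ summing to one, and discount factors $\delta_i\in(0,1)$.

Each period, player $i$ is drawn with probability $p_i$. She either passes or names a feasible coalition containing herself, together with a nonnegative division of its surplus. If all members agree, the game ends and outsiders get nothing. Otherwise a new period begins.

An *equilibrium* is a stationary subgame perfect equilibrium with weakly undominated voting. It is *no-delay* if every proposer strictly prefers not to pass. A game is *monotone* if $\mathcal W$ is upward closed and $\chi$ is nondecreasing.

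We write $z_C=\sum_{i\in C}z_i$, and $\mathbf 1_C$ for the incidence vector of $C$. We abbreviate $C\cup\{i\}$ and $C\setminus\{i\}$ to $C+i$ and $C-i$.

### 2.1 Expected payoffs

Player $i$'s expected payoff $y_i$ is the discounted value to her of moving to the next period. It is therefore the price of her vote. Define

$$S_i(y)=\max_{C\in\mathcal W,\ C\ni i}\bigl(\chi(C)-y_C\bigr),\qquad S(y)=\max_i S_i(y),$$

and let $\mathcal C_i(y)$ be the set of coalitions attaining $S_i(y)$. We use the following facts from Evdokimov (2026, Propositions 1 and A.1).

**Proposition 1.** *An equilibrium exists. In a monotone game every equilibrium is no-delay. A vector $y$ is the payoff vector of a no-delay equilibrium if and only if $y\in\mathbb R^n_{++}$ and there are distributions $\rho_j$ on $\mathcal C_j(y)$, $j\in N$, such that*

$$\Bigl(\frac1{\delta_i}-m_i\Bigr)y_i=p_iS_i(y),\qquad m_i=\sum_{j\in N}p_j\Pr_{C\sim\rho_j}(i\in C),\qquad i\in N.\tag{1}$$

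When $p_i=1/n$ and $\delta_i=n/(n+1)$ for all $i$, equation (1) becomes

$$(1+e_i)\,y_i=S_i(y),\qquad e_i=\sum_{j\in N}\Pr_{C\sim\rho_j}(i\notin C)\in[0,n-1].\tag{2}$$

We call $e_i$ the *exclusion count* of player $i$.

### 2.2 Technologies and games

A *technology* is a function $g:2^E\to\mathbb R\cup\{-\infty\}$, not identically $-\infty$, on a finite set $E$ of posts. The number $g(R)$ is the output when exactly the posts in $R$ are filled. The value $-\infty$ marks a staffing that is not allowed.

An *organization* built from $g$ consists of disjoint copies of $g$ and of ordinary posts. An ordinary post adds no output of its own and is either optional or mandatory. The copies may be grouped into disjoint divisions, each with a cap on its number of filled posts. The output $G(R)$ is the sum of the outputs of the copies. It is $-\infty$ if a cap is exceeded or a mandatory post is empty.

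Player $i$ contributes $a_{it}\in\mathbb R\cup\{-\infty\}$ in post $t$. The post is *open* to her if $a_{it}$ is finite. The staffing value of a coalition is

$$\omega(C)=\max\Bigl\{G(R)+\sum_{t\in R}a_{\varphi(t),t}\ :\ R\text{ a set of posts},\ \varphi:R\to C\text{ injective}\Bigr\}.$$

**Definition 1.** A game is *built from $g$* if, for some such organization and contributions,

$$\mathcal W=\{C:|C|\ge q,\ \omega(C)>-\infty\},\qquad \chi(C)=c+w_C+\omega(C),$$

where $q\ge1$ is a quota, $w\in\mathbb R^n_+$, and $c\in\mathbb R$. The game is *standard* if $q=\lfloor n/2\rfloor+1$, $p_i=1/n$, and $\delta_i=n/(n+1)$ for all $i$.

Every game built from $g$ is monotone. A standard game is also superadditive when infeasible coalitions are given surplus zero, because any two feasible coalitions intersect. In computational statements, $g$ is fixed and rational, and the remaining data are the input.

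### 2.3 $M^\natural$-concave technologies

**Definition 2.** A technology $g$ is *$M^\natural$-concave* if the following holds for all $R,R'$ and $t\in R\setminus R'$. Either $g(R)+g(R')\le g(R-t)+g(R'+t)$, or there is $t'\in R'\setminus R$ with $g(R)+g(R')\le g(R-t+t')+g(R'+t-t')$.

This is equivalent to the gross substitutes condition of Kelso and Crawford (Fujishige and Yang 2003). We apply the definition to $\chi$ by setting $\chi=-\infty$ outside $\mathcal W$. Three known facts are needed.

* **(F1)** A technology $g$ is $M^\natural$-concave if and only if, for every $\pi\in\mathbb R^E$, each edge of the convex hull of the maximizers of $g(R)-\pi_R$ is parallel to some $\mathbf 1_t$ or $\mathbf 1_t-\mathbf 1_{t'}$. This combines Murota (2016, Theorem 3.6) with the description of generalized polymatroids by their edges (Fujishige 2005, Section 17).
* **(F2)** If $\chi$ is $M^\natural$-concave, each $S_i$ is submodular on $\mathbb R^n$. A member of $\mathcal C_i(y)$ can be found in polynomial time from a value oracle and one feasible coalition containing $i$ (Murota 2003, Chapters 8 and 10).
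* **(F3)** $M^\natural$-concavity is preserved by direct sums, bounds on cardinality, addition of affine functions, and maximization over assignments. The optimal assignment can be found in polynomial time (Murota 2016, Sections 3, 6, and 11).

By (F3), if $g$ is $M^\natural$-concave, then in every game built from $g$ the function $\chi$ is $M^\natural$-concave and can be evaluated in polynomial time.

## 3 Multiplicity of expected payoffs

We use only one consequence of a failure of $M^\natural$-concavity.

**Lemma 1.** *If $g$ is not $M^\natural$-concave, there are $\pi\in\mathbb R^E$, $\gamma>0$, and sets $X,Y$ with $|X\setminus Y|\ge2$ such that $X$ and $Y$ both maximize $g(R)-\pi_R$ and every other set falls short by at least $\gamma$. If $g$ is rational, $\pi$ and $\gamma$ can be taken rational.*

*Proof.* By (F1), for some $\pi$ the hull of the maximizers has an edge $[\mathbf 1_X,\mathbf 1_Y]$ in a forbidden direction. After exchanging names if needed, $|X\setminus Y|\ge2$. A small change in $\pi$ exposes this edge, and the edge contains no other incidence vector. The admissible $\pi$ are described by one linear equation and finitely many strict linear inequalities, all rational when $g$ is. ∎

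**Theorem 1.** *If $g$ is not $M^\natural$-concave, some standard game built from a single copy of $g$ has two equilibrium payoff vectors $y,y'$ with $y'_i>\frac43y_i$ for some player $i$.*

*Proof.* Take $\pi,\gamma,X,Y$ from Lemma 1 and distinct posts $t_1,t_2\in X\setminus Y$.

*Step 1: The game.* Let $k$ be large. The players are a pool $P$ of size $2k$, a pool $Q$ of size $k$, and a set $F$ with one player for each post in $E\setminus\{t_1,t_2\}$. The posts are as follows.

* There are $2k-1$ mandatory posts open only to $P$ and $k-2$ open only to $Q$. All have contribution zero.
* Post $t_1$ is open only to $P$, with contribution $-\pi_{t_1}+1.7\gamma$.
* Post $t_2$ is open only to $Q$, with contribution $-\pi_{t_2}$.
* Each other $t\in E$ is open only to its own player in $F$, with contribution $-\pi_t$.

Let $c=3k\gamma$, let $w_i=4\gamma$ on $F$, and let $w_i=0$ elsewhere. For large $k$, the mandatory posts already require a majority. Also $\chi=3k\gamma+O(1)$ on $\mathcal W$, so $\chi$ is positive.

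*Step 2: Two candidates.* In regime $X$, coalitions consist of $F$, all of $P$, and $k-1$ members of $Q$. In regime $Y$, they consist of $F$, $2k-1$ members of $P$, and $k-2$ members of $Q$. Each proposer chooses uniformly among the regime's coalitions that contain her.

By symmetry, the common exclusion counts of members of $P$, $Q$, and $F$ are $(0,\,n/k,\,0)$ in regime $X$ and $(n/(2k),\,2n/k,\,0)$ in regime $Y$. Put $y_i=s/(1+e_i)$, where $s$ solves $s=\chi(C)-y_C$ for the regime's coalitions $C$. Write $y^P,y^Q,y^F$ for the individual payoffs in the three groups. As $k\to\infty$, these have the following limits.

| | $y^P/\gamma$ | $y^Q/\gamma$ | $y^F/\gamma=s/\gamma$ | $(y^P+y^Q)/\gamma$ |
|---|---|---|---|---|
| Regime $X$ | $4/3$ | $1/3$ | $4/3$ | $5/3<1.7$ |
| Regime $Y$ | $14/11$ | $5/11$ | $35/11$ | $19/11>1.7$ |

*Step 3: Optimality.* In both regimes $y^F<4\gamma$ for large $k$, so every member of $F$ is worth including. Members of $P$ and $Q$ are worth including only to fill posts. Maximizing $\chi(C)-y_C$ therefore amounts to choosing $R\subseteq E$ to maximize

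$$g(R)-\pi_R+(1.7\gamma-y^P)\,\mathbb I\{t_1\in R\}-y^Q\,\mathbb I\{t_2\in R\}.$$

In both regimes $|1.7\gamma-y^P|+y^Q<\gamma$ for large $k$, so only $X$ or $Y$ can be optimal. The set $X$ is better exactly when $y^P+y^Q<1.7\gamma$. By the table, each regime's coalitions are optimal at that regime's prices.

Hence $S_i(y)=s$ for every $i$, equation (2) holds, and both candidates are equilibria. The ratio of the two values of $y^Q$ tends to $15/11>4/3$. ∎

The mechanism is as follows. Filling the two complementary posts tightens the market for both pools, and here it favors the larger one. Total surplus hardly changes, so $2y^P+y^Q$ is almost constant. A rise in $y^P$ then comes with a fall twice as large in $y^Q$. Hiring the pair makes the pair cheaper.

## 4 Expected payoffs under $M^\natural$-concavity

For $s>0$, let $z(s)$ be the minimizer over $z\in\mathbb R^n_{++}$ of the strictly convex function

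$$F_s(z)=\sum_{j\in N}p_jS_j(z)+\sum_{i\in N}\Bigl(\frac{z_i}{\delta_i}-s\,p_i\log z_i\Bigr).$$

Its first-order conditions are those of (1), except that every proposer surplus is replaced by the same number $s$.

**Theorem 2.** *Suppose that $\chi$ is $M^\natural$-concave and every equilibrium is no-delay. Then $s=S(z(s))$ has exactly one positive solution $s^*$. With $z=z(s^*)$, the unique equilibrium payoff vector is*

$$y_i=z_i-\delta_ip_i\bigl(s^*-S_i(z)\bigr),\qquad i\in N.\tag{3}$$

*Given rational primitives, a value oracle for $\chi$, and a feasible coalition containing each player, $y$ can be computed to within $\varepsilon$ in time polynomial in $n$, the bit length of the numbers, and $\log(1/\varepsilon)$.*

The uniqueness assertion is Evdokimov's (2026, Theorem 1). The representation and the algorithm are added here. The proof is in Appendix A.1. It rests on the observation that a player whose proposer surplus is below the maximum is recruited by no one else. Her price can then be raised without affecting anyone's choice.

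Any game $(\mathcal W,\chi)$ is itself a technology, with its players as posts. Call a class of games *closed* if it contains every game built from one of its members. Theorems 1 and 2 and (F3) give the following.

**Corollary 1.** *The monotone $M^\natural$-concave games form a closed class in which equilibrium payoffs are unique. Every closed class of monotone games with unique equilibrium payoffs is contained in it.*

## 5 Hardness without $M^\natural$-concavity

### 5.1 Lists of coalitions

Let $\mathcal L$ be a list of non-empty subsets of a set $B$ of players, with values $\beta_T>0$ for $T\in\mathcal L$. Let $\bar\beta$ be the largest value. For $T\subseteq B$, define

$$\phi(T)=\max\bigl(\{0\}\cup\{\beta_{T'}:T'\in\mathcal L,\ T'\subseteq T\}\bigr).$$

The next lemma says that any failure of $M^\natural$-concavity can express any such function.

**Lemma 2.** *Suppose that $g$ is not $M^\natural$-concave. For every list there is an organization built from $g$, a set $A$ of auxiliary players, and contributions such that $\omega(A)$ is finite and*

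$$\omega(A\cup T)=\omega(A)+\tau\phi(T)\quad\text{for all }T\subseteq B,\qquad \tau=\gamma'/\bar\beta .$$

*There are $O(|\mathcal L||B|)$ posts and auxiliary players, and the finite contributions are $O(1)$. The implied constants and $\gamma'>0$ depend only on $g$.*

The proof is in Appendix A.2.

### 5.2 Threshold networks

A *threshold network* has a finite set $V$ of gates. Gate $v$ has a set $\Gamma_v\subseteq V$ of inputs and a threshold $\theta_v\in\{\frac13,\frac12,\frac23\}$. A vector $x\in[0,1]^V$ is an *$\varepsilon$-solution* if, for every $v$,

$$\sum_{u\in\Gamma_v}x_u<\theta_v-\varepsilon\ \Rightarrow\ x_v=1,\qquad\quad \sum_{u\in\Gamma_v}x_u>\theta_v+\varepsilon\ \Rightarrow\ x_v=0.$$

Throughout this section $\varepsilon=1/20$. A *Boolean solution* is an $\varepsilon$-solution in $\{0,1\}^V$. Equivalently, a gate equals one exactly when all its inputs equal zero.

**Proposition 2.** *Suppose that $g$ is rational and not $M^\natural$-concave. From a threshold network with $d$ gates one can construct, in polynomial time, a standard game built from $g$ with $n=O(d^{10})$ players. The construction also gives players $i_v$, numbers $\bar y_v$, and a number $\tau>0$ with $\chi(N)/\tau$ polynomially bounded in $n$. Define $x_v(y)=(y_{i_v}-\bar y_v)/\tau$. Then:*

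1. *for every equilibrium payoff vector $y$, the vector $x(y)$ is an $\varepsilon$-solution;*
2. *every Boolean solution equals $x(y)$ for exactly one equilibrium payoff vector $y$.*

The proof is in Appendix A.3. The game is a small perturbation of an additive one, which confines equilibrium prices to a narrow range. Each gate is represented by the price of a *sensor*. One player, the *broker*, mixes among many coalitions, and her indifference ties each sensor's price to the prices of layers of *insiders*. The layers amplify the signal. Other sensors respond to it because their own best coalitions leave out the last layer.

### 5.3 The dichotomy

**Theorem 3.** *Suppose that $g$ is rational and not $M^\natural$-concave. Among standard games built from $g$:*

1. *the number of equilibrium payoff vectors can be $2^{\Omega(n^{1/10})}$;*
2. *for some constant $k$, it is PPAD-hard to find a vector within $n^{-k}\chi(N)$, in each coordinate, of an equilibrium payoff vector;*
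3. *it is coNP-hard to decide whether the equilibrium payoff vector is unique.*

*Proof.* *Step 1: Many equilibria.* Take $d/2$ pairs of gates, where each gate has its partner as its only input. This network has $2^{d/2}$ Boolean solutions. Apply Proposition 2.

*Step 2: PPAD-hardness.* Let all thresholds be $1/2$. Consider the problem of finding $x\in[0,1]^V$ such that $x_v\ge1-\eta$ whenever the input sum is below $\frac12-\eta$, and $x_v\le\eta$ whenever it is above $\frac12+\eta$. This is PPAD-hard for every constant $\eta<1/6$ (Deligkas, Fearnley, Hollender, and Melissourgos 2024, Theorem 4.23).

Any point of $[0,1]^V$ within $1/(20d)$ of an $\varepsilon$-solution solves this problem for $\eta=1/10$. For large $k$, we have $n^{-k}\chi(N)\le\tau/(20d)$. Decoding an approximate payoff vector and truncating to $[0,1]$ therefore gives such a point.

*Step 3: coNP-hardness.* Take a formula in conjunctive normal form. We may assume that the all-false assignment does not satisfy it. Use the following gates, where $r$ ranges over the variables.

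| Gate | Inputs | Threshold |
|---|---|---|
| $a_r$ | $\bar a_r$ and $\mathrm{off}$ | $1/2$ |
| $\bar a_r$ | $a_r$ | $2/3$ |
| $\mathrm{true}_r$ | $\bar a_r$ | $1/2$ |
| $\mathrm{false}_r$ | $a_r$ | $1/3$ |
| one gate per clause | $\mathrm{true}_r$ or $\mathrm{false}_r$, for each of its literals | $1/2$ |
| $\mathrm{sat}$ | all clause gates | $1/2$ |
| $\mathrm{off}$ | $\mathrm{sat}$ | $1/2$ |

There is always a Boolean solution with $\mathrm{off}=1$ and all $a_r=0$. A satisfying assignment gives a second one, with $\mathrm{off}=0$ and $(a_r)$ equal to the assignment. So a satisfiable formula yields at least two equilibrium payoff vectors.

Suppose the formula is unsatisfiable, and take any $\varepsilon$-solution. If $\mathrm{true}_r>0$, then $\bar a_r<1$, so $a_r\ge\frac23-\varepsilon$ and $\mathrm{false}_r=0$. Call variable $r$ true when $\mathrm{true}_r>0$. This assignment violates some clause, and all inputs of that clause's gate are zero. That gate therefore equals one.

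Hence $\mathrm{sat}=0$, $\mathrm{off}=1$, and every $a_r=0$, which determines all the remaining gates. The only $\varepsilon$-solution is thus the Boolean one above. By Propositions 1 and 2, there is exactly one equilibrium payoff vector. ∎

Together, the three theorems classify all technologies.

**Corollary 2.** *If $g$ is $M^\natural$-concave, every game built from $g$ has a unique equilibrium payoff vector, which can be approximated in polynomial time. Otherwise uniqueness fails, approximation is PPAD-hard, and deciding uniqueness is coNP-hard, already for standard games.*

The hardness does not come from the difficulty of finding a best coalition. The proof of Proposition 2 also applies when every majority is feasible and

$$\chi(C)=c+w_C+\phi(C\cap B)$$

for an explicit list. A proposer can then optimize by taking each listed set, and the empty set, and completing it greedily. Theorem 3 holds for these games as well.

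Moreover, the parameter $\Lambda$ in that proof can be made arbitrarily large, and $\chi/\Lambda$ converges to a fixed majority game with affine surplus. So there are $M^\natural$-concave games every neighborhood of which contains monotone games with exponentially many equilibrium payoff vectors.

## 6 Applications

### 6.1 Cabinets and joint ventures

In Evdokimov's (2026) model of government formation, each portfolio contributes separately to surplus. In his model of joint ventures, coordination costs are convex on nested groups of firms. Theorem 2 computes payoffs in both models in polynomial time, whenever there is no delay.

Now let two portfolios produce an extra unit when both are filled. This technology is not $M^\natural$-concave, so Theorems 1 and 3 apply.

Diminishing returns do not restore uniqueness. Give three posts the capacities $2,1,1$, and let output be total filled capacity, truncated at $2$. This technology is submodular. At $\pi=(1,\frac12,\frac12)$ the only maximizers are $\{1\}$ and $\{2,3\}$, so it is not $M^\natural$-concave either.

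### 6.2 Voting rules

Given a monotone voting rule on a set of seats, let $g(R)=0$ if $R$ is winning and $g(R)=-\infty$ otherwise. An $M^\natural$-convex family containing the empty set consists of the independent sets of a matroid (Murota 2016, Section 3.1). Taking complements, $g$ is $M^\natural$-concave exactly when the minimal winning sets are the bases of a matroid.

Quota rules have this property. The weighted rule with weights $2,1,1$ and quota $2$ does not. With a fixed surplus, Eraslan and McLennan (2013) obtain uniqueness for every voting rule. Once surplus depends on who holds which seat, uniqueness in all games built from the rule holds for matroid rules and for no others.

## 7 Conclusion

For bargaining games generated by a technology, gross substitutes is necessary and sufficient for a unique stationary prediction. It also marks the boundary between polynomial-time computation and PPAD-hardness.

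The classification concerns closed classes. An individual game can have unique payoffs without being $M^\natural$-concave, as fixed-surplus games do. Theorem 3 shows that such games cannot in general be recognized efficiently unless P = NP.

The constructions also have two limits. They use patient players, with discount factor $n/(n+1)$. And although the equilibria in Theorem 1 are far apart, the hardness in Theorem 3 concerns inverse-polynomial accuracy. We have not determined the complexity of approximation to a constant accuracy.

## Appendix A. Proofs

### A.1 Proof of Theorem 2

*Step 1: First-order conditions.* Each $S_j$ is convex and bounded below by a constant minus $z_N$. Since $1/\delta_i>1$, the function $F_s$ has a unique minimizer. The subdifferential of $S_j$ at $z$ is the convex hull of the vectors $-\mathbf 1_C$ with $C\in\mathcal C_j(z)$.

Hence $z=z(s)$ if and only if some distributions $\rho_j$ on $\mathcal C_j(z)$ give inclusion probabilities $m_i$ with

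$$(1/\delta_i-m_i)z_i=p_is,\qquad i\in N.\tag{A.1}$$

In particular, $\delta_ip_is\le z_i(s)\le s/(1-\delta_i)$.

*Step 2: Monotonicity.* Let $s<s'$, $z=z(s)$, and $z'=z(s')$. By (F2) and the monotonicity of the logarithm,

$$F_s(z\wedge z')+F_{s'}(z\vee z')\le F_s(z)+F_{s'}(z').$$

The minimizers are unique, so $z\le z'$. Since $S$ is nonincreasing, the function $s-S(z(s))$ increases with slope at least one. It therefore has at most one zero.

*Step 3: An exchange inequality.* Fix $y$. Put $f(C)=\chi(C)-y_C$, $s=S(y)$, and $\ell_i=s-S_i(y)\ge0$. We claim that

$$f(C)+\ell_C\le s\qquad\text{for all }C\in\mathcal W.\tag{A.2}$$

This is a form of Murota's upper-bound lemma. Let $D$ maximize $f$, so that $\ell$ vanishes on $D$. We use induction on $|C\setminus D|$. The case $C\subseteq D$ is immediate.

Otherwise take $i\in C\setminus D$. By $M^\natural$-concavity there are feasible $C',D'$ with $f(C)+f(D)\le f(C')+f(D')$, where $i\in D'$ and $C'$ is either $C-i$ or $C-i+j$ for some $j\in D$. We have $f(D')\le s-\ell_i$ and $\ell_{C'}=\ell_C-\ell_i$. Hence $f(C)+\ell_C\le f(C')+\ell_{C'}$, which completes the induction.

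If $C\in\mathcal C_j(y)$, then $f(C)=s-\ell_j$. So (A.2) gives $\ell_i=0$ for all $i\in C-j$.

*Step 4: Equilibria solve the program.* Let $y$ be an equilibrium payoff vector, with distributions $\rho_j$ as in (1). Put $s=S(y)$ and $z_i=y_is/S_i(y)$. Then $z\ge y$, and $z_i>y_i$ only when $\ell_i>0$.

By Step 3, moving from $y$ to $z$ does not change the price of any partner in a coalition of $\mathcal C_j(y)$. Therefore $\mathcal C_j(y)\subseteq\mathcal C_j(z)$ and $S_j(z)+z_j=S_j(y)+y_j$. Also $S(z)=s$, because prices in $D$ do not change.

Equation (1) now gives (A.1). Thus $z=z(s)$, and $s$ is a zero of the function in Step 2. An equilibrium exists, so there is exactly one zero $s^*$.

If $\ell_i=0$, then $y_i=z_i$ and $S_i(z)=s$, so (3) holds. If $\ell_i>0$, then $m_i=p_i$ by Step 3. In that case (1) and (A.1) read

$$y_i=\delta_ip_i\bigl(S_i(z)+z_i\bigr),\qquad z_i=\delta_ip_i(s+z_i).$$

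Subtracting gives (3).

*Step 5: Computation.* For any feasible $C$, the bounds in Step 1 give

$$\frac{\chi(C)}{1+\sum_i(1-\delta_i)^{-1}}\le s^*\le S(0).$$

For $s$ in this interval, $z(s)$ lies in a box in $\mathbb R^n_{++}$ whose endpoints have polynomial bit length. On that box $F_s$ is Lipschitz and strongly convex, with constants whose logarithms are polynomially bounded. Strong convexity makes $z(s)$ Lipschitz in $s$, with a constant of the same kind.

By (F2), values and subgradients of $F_s$ can be computed in polynomial time. The ellipsoid method therefore approximates $z(s)$ in time polynomial in the number of digits required (Grötschel, Lovász, and Schrijver 1988).

Now bisect on $s$, evaluating $s-S(z(s))$ with error at most $\eta$. If the computed value exceeds $\eta$ in absolute value, its sign is correct. Otherwise Step 2 gives $|s-s^*|\le2\eta$. So $s^*$ and $z(s^*)$ can be approximated in polynomial time, and (3) then gives $y$. ∎

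### A.2 Proof of Lemma 2

*Step 1: A switch.* We first construct a division, called a *switch*, with prices $\hat\pi$ on its posts. Output minus prices will have exactly two maximizers, called *on* and *off*. Two posts $t_1,t_2$ will be filled only in the on state, and one post $t_0$ only in the off state.

Take $\pi,\gamma,X,Y$ from Lemma 1. If $Y\not\subseteq X$, one copy of $g$ will do, with $X$ as on and $Y$ as off.

If $Y\subset X$, lower the price of one post in $X\setminus Y$ by $\gamma/3$. Then $X$ beats $Y$ by $\gamma/3$, and $Y$ beats every other set by at least $2\gamma/3$. Take two copies of $g$ with these prices, under the cap $|X|+|Y|$. The cap excludes $(X,X)$, so the maximizers are $(X,Y)$ and $(Y,X)$. These two states have the required posts.

In both cases every other state falls short by at least $\gamma/3$. Put $\gamma'=\gamma/6$.

*Step 2: Chains.* Let $l_0$ be one auxiliary player, common to the whole list. For each listed set $T=\{l_1,\dots,l_m\}$, create a chain of switches numbered $0,\dots,m$.

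* Post $t_1$ of switch $r$ is open only to $l_r$.
* For $r<m$, post $t_2$ of switch $r$ and post $t_0$ of switch $r+1$ are open only to a single new auxiliary player.
* Every remaining post is open only to its own new auxiliary player.

The contribution in post $t$ is $-\hat\pi_t$. The one exception is post $t_1$ of switch $0$, which carries an additional reward $\tau\beta_T\le\gamma'$.

*Step 3: The staffing value.* The auxiliary players alone can put all switches in the off state. At most one reward can be collected, since each requires $l_0$. The reward is smaller than $\gamma/3$, so in an optimal staffing of $A\cup T'$ every switch is on or off.

If switch $r$ of a chain is on, its post $t_2$ occupies the only player who can fill post $t_0$ of switch $r+1$. That switch must then be on too. Collecting the reward for $T$ therefore requires the entire chain to be on, and so requires $T\subseteq T'$.

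Conversely, if $T\subseteq T'$, then this chain can be on while all others are off. Hence $\omega(A\cup T')=\omega(A)+\tau\phi(T')$. ∎

### A.3 Proof of Proposition 2

Let $C_0$ be a large integer depending only on $g$. Put

$$L=C_0d^2,\qquad K=L^2,\qquad n=L^5,\qquad M=80dK^3 .$$

*Step 1: The list.* For each gate $v$, create a sensor $i_v$ and four layers of insiders. The layers are $Z_v^0=\{j_v\}$ and sets $Z_v^1,Z_v^2,Z_v^3$ of size $K$. Let $J$ be the set of all insiders. Let $B$ consist of the insiders, the sensors, and a broker $b$.

Define $\xi^v\in\mathbb R^B$ to equal $1$ at $i_v$ and $j_v$, $-1$ on $Z_v^1$, $K$ on $Z_v^2$, $-K^2$ on $Z_v^3$, and zero elsewhere. Then $\|\xi^v\|_1\le2K^3$ and $\|\xi^v\|_2^2\le 2K^5$.

The list contains the following sets, with values $\beta_T=M(|T|+1)-\ell_T$.

| Listed set $T$ | $\ell_T$ |
|---|---|
| $J$ | $0$ |
| $U_v=\bigl(J\setminus\bigcup_{u\in\Gamma_v}Z_u^3\bigr)+i_v$ | $M/4$ |
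| $T_0=J+b$ | $M/2$ |
| $T_{j_v}=T_0+i_v-j_v$ | $M/2$ |
| $T_j=T_0\setminus(Z_v^{t-1}+j)$, for $j\in Z_v^t$ and $t=1,2,3$ | $M/2$ |
| $T_v^-=T_0+i_v$ | $M/2$ |
| $T_v^+=T_0-j_v$ | $M/2+1$ |

Note that $M\le\bar\beta\le M(|B|+1)$. For $h\in\mathbb R^B$ and $T\subseteq B$, put $f_h(T)=\phi(T)-M|T|-h_T$. Since $0\le\ell_T<M$,

$$f_h(T)=M-\ell_T-h_T\ \text{ if $T$ is listed},\qquad f_h(T)\le-h_T\ \text{ otherwise}.\tag{A.3}$$

For $j\in J$, let $\nu_j=\mathbf 1_{T_0}-\mathbf 1_{T_j}$. Then $\nu_j\cdot\xi^v=0$ for all $j$ and $v$, and

$$f_h(T_j)-f_h(T_0)=\nu_j\cdot h,\qquad f_h(T_v^-)-f_h(T_0)=-h_{i_v},\qquad f_h(T_v^+)-f_h(T_0)=h_{j_v}-1.\tag{A.4}$$

*Step 2: The game.* Both $|B|$ and $|\mathcal L|$ are $O(dL^2)$, so Lemma 2 uses $O(d^2L^4)$ auxiliary players. For large $C_0$ we can add further auxiliary players, eligible for no post, to reach exactly $n$ players with $|A|>n/2$. The coalition $A$ is then feasible.

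Define *default proposals* $\rho^0$ by their parts in $B$. All of them contain $A$.

* Auxiliary players and insiders propose $J$.
* Sensor $i_v$ proposes $U_v$.
* The broker mixes uniformly over $T_0$ and the sets $T_j$, $j\in J$. Each has probability at least $1/|B|$.

Let $e^0$ be the resulting exclusion counts, and put $\kappa_l=1+e_l^0$. Then $\kappa_j\le d+2$ for insiders, $n-1\le\kappa_{i_v}\le n$ for sensors, and $\kappa_b=n$.

Let $\Lambda$ be large. Put $\Lambda_{i_v}=\Lambda-M/4-K^3\theta_v$, and $\Lambda_l=\Lambda$ for all other $l\in B$. Thus $0\le\Lambda-\Lambda_l\le M$. Measure surplus in units of $\tau$, and write $\hat\omega=(\omega-\omega(A))/\tau$. Set

$$\chi(C)=\Lambda-\bar\beta|A|+w_C+\hat\omega(C),\qquad w_l=\begin{cases}\Lambda+\bar\beta,& l\in A,\\ \Lambda_l/\kappa_l-M,& l\in B.\end{cases}$$

Let $\eta=1/(7K^6|B|^2)$. Choose $\Lambda\ge2n(n+3)\bar\beta/\eta$ large enough that $w\ge0$ and $\chi>0$ on $\mathcal W$. The finite values of $\hat\omega$ are polynomially bounded, so a polynomially bounded $\Lambda$ suffices. From now on we use only that $\mathcal W$ is upward closed and contains $A$, that $\hat\omega$ is nondecreasing, and that $\hat\omega(A\cup T)=\phi(T)$.

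For a payoff vector $y$, write $h_l=y_l-\Lambda_l/\kappa_l$ for $l\in B$. Then $y_l-w_l=M+h_l$. The decoding in the proposition is $x_v(y)=h_{i_v}$. If every auxiliary player has price $\Lambda+\sigma$, then

$$\chi(A\cup T)-y_{A\cup T}=\Lambda-|A|\sigma+f_h(T).\tag{A.5}$$

*Step 3: Optimal coalitions on a polyhedron.* Let $H$ be the set of vectors

$$h=\sum_{v}x_v\xi^v+h_b\mathbf 1_b,\qquad x\in[0,1]^V,\quad h_b\ge-\frac M{n+1}.$$

On $H$ we have $\sum_{l\ne b}|h_l|\le M/40$ and $h_b\ge-M/40$. By (A.3) and (A.4), the following hold for $h\in H$.

* The set $J$ is the unique maximizer of $f_h$.
* The set $U_v$ is the unique maximizer among sets containing $i_v$.
* Among sets containing $b$, the maximizers are $T_0$, all the sets $T_j$, the sets $T_v^-$ with $x_v=0$, and the sets $T_v^+$ with $x_v=1$.

In particular, the default proposals are optimal at every $h\in H$.

*Step 4: Bounds at an equilibrium.* Let $y$ be an equilibrium payoff vector, and write $S=S(y)=\Lambda+\sigma$. If $y_l<w_l$, then adding $l$ strictly improves any coalition. She is then always included, and (2) gives $y_l=S$. Hence $y_l\ge\min\{w_l,S\}$ for every player $l$.

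If $\sigma\ge\bar\beta$, it follows that $y\ge w$. Then $S\le\Lambda-\bar\beta|A|+\bar\beta\le\Lambda$, a contradiction. So $\sigma<\bar\beta$, and $y_l\le S<w_l$ for $l\in A$. Every optimal coalition therefore contains $A$, and $y_l=S$ on $A$.

By (A.5), $(1+|A|)\sigma=\max_Tf_h(T)\ge0$. Thus $S\ge\Lambda\ge w_l$ for $l\in B$, which gives $h_l\ge-M$.

Suppose that $h_l>\bar\beta$. No other proposer includes $l$, so $e_l=n-1\ge e_l^0$. By (2), $\kappa_ly_l\le S$, that is, $\kappa_lh_l\le\sigma+\Lambda-\Lambda_l$. This gives $h_l\le\bar\beta$, a contradiction. In summary,

$$0\le\sigma\le\bar\beta,\qquad -M\le h_l\le\bar\beta\quad(l\in B).\tag{A.6}$$

A player can always join a best coalition, so $S-M-h_l\le S_l(y)\le S$. Together with (A.6), this gives

$$|S_l(y)-\kappa_ly_l|\le(n+3)\bar\beta,\qquad \Lambda/2\le\kappa_ly_l\le2\Lambda.$$

Therefore

$$r_l:=S_l(y)/y_l-\kappa_l\quad\text{satisfies}\quad|r_l|\le\eta\qquad(l\in B).\tag{A.7}$$

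The derivation of (A.7) from (A.6) does not use the equilibrium equations. At an equilibrium, $r=e-e^0$ by (2).

Finally, $\Lambda+nh_b=ny_b\ge S_b(y)\ge\Lambda-M-h_b$. Hence $h_b\ge-M/(n+1)$.

*Step 5: Every equilibrium lies in $H$.* This is an exact-penalty argument, based on an error bound of Hoffman's type. Let $\rho$ be the equilibrium proposals. The total loss from using the default proposals instead is

$$\Psi=\sum_{l\in N}\Bigl(\mathbb E_{\rho_l}f_h(T)-\mathbb E_{\rho_l^0}f_h(T)\Bigr).$$

Every term is nonnegative. For any $h'\in H$, the same sum with $f_{h'}$ in place of $f_h$ is nonpositive, by Step 3. Subtracting the two sums gives

$$\Psi\le(h-h')\cdot(e-e^0)\le\eta\,\|h-h'\|_1.\tag{A.8}$$

Put $\zeta=|B|\Psi$. The broker's term shows that each of her default sets is within $\zeta$ of her optimum. By (A.4),

$$|\nu_j\cdot h|\le\zeta,\qquad h_{i_v}\ge-\zeta,\qquad h_{j_v}\le1+\zeta.$$

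Let $x_v$ be the point of $[0,1]$ nearest to $h_{i_v}$, and let $h'=\sum_vx_v\xi^v+h_b\mathbf 1_b\in H$. Working through the layers, $|h_l-h'_l|$ is at most $2\zeta$ at $i_v$, $3\zeta$ at $j_v$, $4\zeta$ on $Z_v^1$, $5K\zeta$ on $Z_v^2$, and $6K^2\zeta$ on $Z_v^3$.

Hence $\|h-h'\|_1\le6K^2|B|^2\Psi$. Since $6K^2|B|^2\eta<1$, inequality (A.8) forces $\Psi=0$. Thus $h=h'\in H$.

*Step 6: Equilibria satisfy the gates.* By Step 3, everyone except the broker makes her default proposal. Therefore

$$e-e^0=\sum_{j\in J}\bigl(\rho_b(T_j)-\rho_b^0(T_j)\bigr)\nu_j+\sum_{v}\Bigl(\rho_b(T_v^+)\mathbf 1_{j_v}-\rho_b(T_v^-)\mathbf 1_{i_v}\Bigr).\tag{A.9}$$

Define $D_v=r\cdot\xi^v$. By (A.9), $D_v=\rho_b(T_v^+)-\rho_b(T_v^-)$. So $D_v>0$ implies $x_v=1$, and $D_v<0$ implies $x_v=0$.

We now compute the sign of $D_v$ from prices. By (A.5) and Step 3,

$$\sigma=\frac{M-h_J}{1+|A|}\in[0,\,3M/n],\tag{A.10}$$

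so $\sigma=O(dL)$. Put $\Delta_v=\theta_v-\sum_{u\in\Gamma_v}x_u$. The coordinates of $h$ on $Z_u^3$ sum to $-K^3x_u$. Hence

$$S_{i_v}(y)-\kappa_{i_v}y_{i_v}=K^3\Delta_v+\sigma-(\kappa_{i_v}+1)x_v .$$

For an insider $j$ of gate $v$,

$$S_j(y)-\kappa_jy_j=\sigma-\kappa_j\xi_j^vx_v .$$

Recall that $\kappa_l/2\le\Lambda/y_l\le2\kappa_l$. It follows that

$$\Lambda D_v=\frac{\Lambda}{y_{i_v}}K^3\Delta_v+\mathcal E_v,$$

where

$$|\mathcal E_v|\le2n(\sigma+n+1)+2(d+2)\bigl(2K^3\sigma+2(d+2)K^5\bigr)=O(d^2L^{10}).$$

If $|\Delta_v|>\varepsilon$, the first term of $\Lambda D_v$ is at least $\varepsilon L^{11}/4$ in absolute value. Since $L=C_0d^2$, for large $C_0$ we obtain

$$|\Delta_v|>\varepsilon\ \Longrightarrow\ \operatorname{sign}D_v=\operatorname{sign}\Delta_v.\tag{A.11}$$

Thus $x$ is an $\varepsilon$-solution. This proves part 1.

*Step 7: Boolean solutions give equilibria.* Let $x$ be a Boolean solution. In any equilibrium that decodes to $x$, Step 5 determines $h_l$ for $l\ne b$. Equation (A.10) then determines $\sigma$, and with it the prices of the auxiliary players.

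No one else includes the broker, so $ny_b=S_b(y)=\Lambda+\sigma-M/2-h_b$. This gives $h_b=(\sigma-M/2)/(n+1)$. Hence at most one equilibrium payoff vector decodes to $x$.

Conversely, define $y$ by these formulas. Then $h\in H$, and $y_l=\Lambda+\sigma<w_l$ on $A$. So all optimal coalitions contain $A$, they are described by Step 3, and $S(y)=\Lambda+\sigma$. The bounds (A.6) hold, so (A.7) and (A.11) hold as well. Because $|\Delta_v|\ge1/3$, the number $D_v$ is positive if $x_v=1$ and negative if $x_v=0$.

Let everyone except the broker make her default proposal. Equation (2) then holds for the auxiliary players and for the broker. It remains to find an optimal $\rho_b$ for which the right side of (A.9) equals $r$.

Set $\rho_b(T_v^+)=\max\{D_v,0\}$ and $\rho_b(T_v^-)=\max\{-D_v,0\}$. These probabilities are positive only on optimal sets, and each is at most $2K^3\eta$. The remainder

$$r'=r-\sum_v\bigl(\rho_b(T_v^+)\mathbf 1_{j_v}-\rho_b(T_v^-)\mathbf 1_{i_v}\bigr)$$

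vanishes at $b$, is orthogonal to every $\xi^v$, and satisfies $\|r'\|_\infty\le3K^3\eta$.

The $|J|$ vectors $\nu_j$ are triangular with respect to the layers, so they are linearly independent. By counting dimensions, they span the vectors that vanish at $b$ and are orthogonal to every $\xi^v$. Thus $r'=\sum_j\alpha_j\nu_j$. Solving from the last layer to the first gives

$$|\alpha_j|\le(1+K+K^2+K^3)\|r'\|_\infty\le6K^6\eta.$$

Set $\rho_b(T_j)=\rho_b^0(T_j)+\alpha_j$, and put the remaining probability on $T_0$. The total adjustment is at most $6K^6|B|\eta<1/|B|$, so all probabilities are nonnegative. Equation (2) now holds for every player, and $y$ is an equilibrium payoff vector by Proposition 1. This proves part 2. ∎

## References

Baron, D., and J. Ferejohn (1989). Bargaining in legislatures. *American Political Science Review* 83.

Chen, X., D. Paparas, and M. Yannakakis (2017). The complexity of non-monotone markets. *Journal of the ACM* 64.

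Compte, O., and P. Jehiel (2010). The coalitional Nash bargaining solution. *Econometrica* 78.

Deligkas, A., J. Fearnley, A. Hollender, and T. Melissourgos (2024). Pure-Circuit: Tight inapproximability for PPAD. *Journal of the ACM* 71. arXiv:2209.15149.

Eisenberg, E., and D. Gale (1959). Consensus of subjective probabilities: The pari-mutuel method. *Annals of Mathematical Statistics* 30.

Eraslan, H. (2002). Uniqueness of stationary equilibrium payoffs in the Baron–Ferejohn model. *Journal of Economic Theory* 103.

Eraslan, H., and A. McLennan (2013). Uniqueness of stationary equilibrium payoffs in coalitional bargaining. *Journal of Economic Theory* 148.

Evdokimov, K. S. (2026). Multiplicity and uniqueness of stationary expected payoffs in coalitional bargaining. arXiv:2611.00542.

Feder, T. (2001). Fanout limitations on constraint systems. *Theoretical Computer Science* 255.

Fujishige, S. (2005). *Submodular Functions and Optimization*, 2nd ed. Elsevier.

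Fujishige, S., and Z. Yang (2003). A note on Kelso and Crawford's gross substitutes condition. *Mathematics of Operations Research* 28.

Gilboa, I., and E. Zemel (1989). Nash and correlated equilibria: Some complexity considerations. *Games and Economic Behavior* 1.

Grötschel, M., L. Lovász, and A. Schrijver (1988). *Geometric Algorithms and Combinatorial Optimization*. Springer.

Gul, F., and E. Stacchetti (1999). Walrasian equilibrium with gross substitutes. *Journal of Economic Theory* 87.

Hatfield, J., and P. Milgrom (2005). Matching with contracts. *American Economic Review* 95.

Kalandrakis, T. (2015). Computation of equilibrium values in the Baron and Ferejohn bargaining model. *Games and Economic Behavior* 94.

Murota, K. (2003). *Discrete Convex Analysis*. SIAM.

Murota, K. (2016). Discrete convex analysis: A tool for economics and game theory. *Journal of Mechanism and Institution Design* 1. arXiv:2212.03598.

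Okada, A. (1996). A noncooperative coalitional bargaining game with random proposers. *Games and Economic Behavior* 16.

Papadimitriou, C., and B. Peng (2021). Public goods games in directed networks. *ACM Conference on Economics and Computation*. arXiv:2106.00718.

Yan, H. (2009). Paper on multiplicity in random-proposer bargaining, cited here as reported in Evdokimov (2026).
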